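\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Similarity degree and Property c$^*$-$\Gamma$]{Similarity degree of C$^*$-algebras with Property c$^*$-$\Gamma$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a unital C$^*$-algebra all of whose type II$_1$ factor representations have Property $\Gamma$. We give a short proof that $\|\phi\|_{cb}\le\|\phi\|^3$ for every bounded homomorphism $\phi$ of $\cA$. For separable $\cA$ this is a theorem of Qian and Shen. Our proof consists of an explicit matrix identity in factors and an extreme point argument, and it does not need separability. It follows quickly that every type II$_1$ von Neumann algebra with Property $\Gamma$ has similarity degree $3$.
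\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 46L07, 46L10}
\keywords{Property $\Gamma$, similarity degree, factor state}

\maketitle

\section{Introduction}

Kadison \cite{Ka} asked whether a bounded unital homomorphism $\phi$ from a C$^*$-algebra into $B(H)$ must be similar to a $*$-representation. Bunce \cite{Bu} and Christensen \cite{C1} settled the nuclear case. Haagerup \cite{Ha} proved that a similarity exists exactly when $\phi$ is completely bounded, and Christensen \cite{C2} treated type II$_1$ factors with Property $\Gamma$. A recent preprint of OpenAI \cite{OAI} answers the question affirmatively for all C$^*$-algebras. Its theorem asserts the existence of a similarity and does not determine how fast $\|\phi\|_{cb}$ can grow with $\|\phi\|$.

This growth is measured by an invariant of Pisier \cite{Pi1}. {\em The similarity degree $d(\cA)$ of a unital C$^*$-algebra $\cA$ is the infimum of the exponents $\alpha>0$ for which there is a constant $C$ such that
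$$\|\phi\|_{cb}\le C\|\phi\|^\alpha$$
for all bounded unital homomorphisms $\phi:\cA\to B(H)$.} Following \cite{QS2}, we say that {\em $\cA$ has Property c$^*$-$\Gamma$ if every type II$_1$ factor of the form $\pi(\cA)''$, where $\pi$ is a unital $*$-representation of $\cA$, has Property $\Gamma$.} Separable $\mathcal Z$-stable algebras are examples \cite[Section 5]{QS2}. The results closest to ours are these.
\begin{enumerate}
\item[(i)] For a type II$_1$ factor with Property $\Gamma$, Pisier \cite{Pi2} bounded the degree by $5$, and Christensen \cite{C3} showed that it is $3$.
\item[(ii)] For a separable algebra with Property c$^*$-$\Gamma$, Hadwin and Shen \cite{HS} obtained the bound $11$, and Qian and Shen \cite[Theorem 5.3]{QS2} lowered it to $3$.
\item[(iii)] For a type II$_1$ von Neumann algebra with Property $\Gamma$, Qian and Shen \cite[Theorem 4.4]{QS2} obtained the bound $5$ in the countably decomposable case. Hadwin, Qian and Shen \cite{HQS} then used (ii) to show that the degree is always $3$.
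\end{enumerate}

We give a new proof of the theorem of Qian and Shen in (ii), without the assumption of separability.

\vspace{0.2cm}
Theorem \ref{main}. {\em Let $\cA$ be a unital C$^*$-algebra with Property c$^*$-$\Gamma$. Then $\|\phi\|_{cb}\le\|\phi\|^3$ for every bounded homomorphism $\phi:\cA\to B(H)$. Hence $d(\cA)\le3$, with equality if $\cA$ is not nuclear.}
\vspace{0.2cm}

Because $\cA$ may be nonseparable, the theorem applies directly to von Neumann algebras, and we recover (iii).

\vspace{0.2cm}
Corollary \ref{vN}. {\em A type II$_1$ von Neumann algebra $\cM$ with Property $\Gamma$ has Property c$^*$-$\Gamma$, and $d(\cM)=3$.}
\vspace{0.2cm}

The proof in \cite{QS2} has three stages. Direct integrals and measurable selection, together with results of \cite{QS1}, carry Property $\Gamma$ from factors to algebras with center. A factorization of length $5$ then gives complete boundedness, and so a similarity. Finally, this similarity is averaged over an injective subalgebra to reach the exponent $3$. The theorem of \cite{OAI} could replace the second stage, but the other two would remain.

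We use none of these stages. We write down a set $K_n(\cA)\subseteq M_n(\cA)$ on which the bound $\|\phi\|^3$ is evident, and prove that it is weakly dense in the unit ball. For factors, density comes from a matrix identity. The general case follows because a state at which the approximation is worst can be chosen to be a factor state. Beyond Dixmier's formulation of Property $\Gamma$, the upper bound uses only the Kaplansky, Krein--Milman and Hahn--Banach theorems and elementary facts about factors.

Several ideas are borrowed. Cutting a matrix by almost central projections and transporting the pieces with matrix units is the method of Pisier \cite[Lemma 5]{Pi2} and Christensen \cite[Theorem 2.3]{C3}. Lemma \ref{identity} is an algebraic counterpart of Christensen's averaging over a matrix subalgebra, and it rests on the usual embedding of a representation into a regular one. The extreme point argument is in the spirit of de Branges' proof of the Stone--Weierstrass theorem \cite{dB}. What we add is a form of product that survives both Kaplansky approximation and gluing along central projections, together with the resulting reduction to factor states.

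Section 2 fixes notation and states the results we quote. Section 3 introduces the sets $K_n(\cA)$, Section 4 treats factors, and Section 5 proves the theorem and its corollary.

\section{Preliminaries}

\subsection{Matrices and similarity degree}
All C$^*$-algebras and $*$-representations are unital. A contraction is an element or matrix of norm at most $1$. Linear maps act on matrices entry by entry, and we keep the same symbol for this action. We write $E_{ij}$ for the scalar matrix units. For a rectangular matrix $b=(b_{st})$, we write $b^{(n)}=b\otimes I_n$ for the block matrix $(b_{st}I_n)$.

The following theorem of Pisier is needed only for lower bounds on the degree.

\begin{lemma}[\cite{Pi3}]\label{nuclear}
If $d(\cA)<3$, then $\cA$ is nuclear.
\end{lemma}

\subsection{Property $\Gamma$}
An {\em $n$-partition} in a von Neumann algebra is an $n$-tuple $(p_1,\dots,p_n)$ of mutually orthogonal, equivalent projections with sum $I$. We use Property $\Gamma$ for factors in Dixmier's form.

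\begin{lemma}[{\cite[Proposition 1.10]{Di}}]\label{dixmier}
A type II$_1$ factor $\cM$ has Property $\Gamma$ if and only if, for every $n$, every finite set $F\subseteq\cM$ and every $\epsilon>0$, there is an $n$-partition with $\|[p_k,a]\|_2<\epsilon$ for all $k$ and all $a\in F$.
\end{lemma}

The extension to algebras with center appears only in Corollary \ref{vN}.

\begin{definition}[\cite{QS1}]\label{gamma}
A type II$_1$ von Neumann algebra $\cM$ has Property $\Gamma$ if, for every $n$ and every finite set $F\subseteq\cM$, there is a net of $n$-partitions along which $[p_k,a]^*[p_k,a]\to0$ in the weak-$*$ topology for all $k$ and all $a\in F$.
\end{definition}

\section{Products of length three}

\begin{definition}\label{K}
Let $\cA$ be a C$^*$-algebra. A matrix $w$ over $\cA$ is elementary if $w=\alpha D\beta$, where $\alpha,\beta$ are rectangular scalar contractions and $D$ is a diagonal contraction over $\cA$. A column $v\in M_{N,1}(\cA)$ is flat if each of its $N$ entries has norm at most $N^{-1/2}$. We denote by $K_n(\cA)$ the set of all matrices
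$$y=(v^{(n)})^*\,w\,v^{(n)}\in M_n(\cA),$$
where $N\ge1$, $v\in M_{N,1}(\cA)$ is flat and $w\in M_{Nn}(\cA)$ is elementary.
\end{definition}

Elementary matrices are closed under direct sums and under multiplication by scalar contractions on either side. We need three properties of $K_n$.

\begin{lemma}\label{bound}
If $\phi:\cA\to B(H)$ is a bounded homomorphism and $y\in K_n(\cA)$, then $\|\phi(y)\|\le\|\phi\|^3$.
\end{lemma}

\begin{proof}
We have $\phi(y)=\phi((v^{(n)})^*)\cdot\alpha\phi(D)\beta\cdot\phi(v^{(n)})$. The outer factors are a row and a column of $N$ blocks, each block of norm at most $N^{-1/2}\|\phi\|$. The matrix $\phi(D)$ is diagonal. So each of the three factors has norm at most $\|\phi\|$.
\end{proof}

\begin{lemma}\label{kaplansky}
If $\pi$ is a $*$-representation of $\cA$, then $\pi(K_n(\cA))$ is a strongly dense subset of $K_n(\pi(\cA)'')$.
\end{lemma}

\begin{proof}
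By Kaplansky's theorem, the image of the unit ball of $\cA$ is strong-$*$ dense in the unit ball of $\pi(\cA)''$. Approximate the entries of $N^{1/2}v$ and the diagonal entries of $D$ in this way, keeping $\alpha$ and $\beta$ fixed. The lemma follows because multiplication is jointly strongly continuous on bounded sets.
\end{proof}

\begin{lemma}\label{glue}
If $z$ is a central projection in a von Neumann algebra $\cM$ and $y,y'\in K_n(\cM)$, then $zy+(I-z)y'\in K_n(\cM)$.
\end{lemma}

\begin{proof}
If $\sigma$ is a scalar isometry, then the product $(v^{(n)})^*wv^{(n)}$ does not change when the pair $(v,w)$ is replaced by
\begin{equation}\label{move}
\bigl(\sigma v,\ \sigma^{(n)}w(\sigma^{(n)})^*\bigr),
\end{equation}
and the new middle matrix is elementary if $w$ is.

Let $y$ and $y'$ come from pairs $(v,w)$ and $(v',w')$ as in Definition \ref{K}. Stacking $k$ copies of a flat column and dividing by $\sqrt k$ gives a flat column, and this is an instance of \eqref{move}. We may therefore assume that $v$ and $v'$ have the same height $N$. Put
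$$u=\begin{pmatrix}zv\\(I-z)v'\end{pmatrix},\qquad
\sigma=\frac1{\sqrt2}\begin{pmatrix}I_N&I_N\\I_N&-I_N\end{pmatrix}.$$
Then $zy+(I-z)y'=(u^{(n)})^*(w\oplus w')u^{(n)}$. The $2N$ entries of $\sigma u$ are $(zv_s\pm(I-z)v'_s)/\sqrt2$. Since $z$ is central, they have norm at most $(2N)^{-1/2}$. Thus $\sigma u$ is flat, and we apply \eqref{move} to the pair $(u,w\oplus w')$.
\end{proof}

\section{Approximation in factors}

The next lemma supplies all the elements of $K_n$ that we need.

\begin{lemma}\label{identity}
Let $\cB\cong M_m(\mathbb C)$ be a $*$-subalgebra of a von Neumann algebra $\cM$, with the same unit. If $b,c\in M_n(\cB)$ are contractions and $D\in M_n(\cM)$ is a diagonal contraction, then $bDc\in K_n(\cM)$.
\end{lemma}

\begin{proof}
Let $N=m^2$. Choose unitaries $u_1,\dots,u_N$ that form an orthonormal basis of $\cB$ for the normalized trace $\tr$. For instance, take the products $U^iV^j$, $0\le i,j<m$, where $U$ is the diagonal matrix of $m$-th roots of unity and $V$ is the cyclic shift. The column $v$ with entries $N^{-1/2}u_s$ is flat, and $v^*v=I$. Define
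\begin{align*}
\lambda&:\cB\to M_N(\mathbb C),&\lambda(a)&=\bigl(\tr(u_sau_t^*)\bigr)_{s,t},\\
\theta&:\cM\to M_N(\cM),&\theta(a)&=\diag(u_1au_1^*,\dots,u_Nau_N^*).
\end{align*}
For $a\in\cB$, expansion in the basis gives $u_sa=\sum_t\lambda(a)_{st}u_t$, so $\lambda$ is multiplicative. Its formula shows that it preserves adjoints. Thus $\lambda$ and $\theta$ are $*$-homomorphisms, and
$$va=\lambda(a)v\quad(a\in\cB),\qquad\qquad va=\theta(a)v\quad(a\in\cM).$$
Write $\lambda(b)=\sum_{i,j}\lambda(b_{ij})\otimes E_{ij}$, and similarly for $\lambda(c)$ and $\theta(D)$. Moving $v^{(n)}$ past one factor at a time, we get
$$bDc=(v^{(n)})^*v^{(n)}\,bDc=(v^{(n)})^*\,\lambda(b)\,\theta(D)\,\lambda(c)\,v^{(n)}.$$
Here $\lambda(b)$ and $\lambda(c)$ are scalar contractions, and $\theta(D)$ is a diagonal contraction.
\end{proof}

\begin{proposition}\label{factor}
Let $\cM$ be a factor. If $\cM$ is of type II$_1$, assume that it has Property $\Gamma$. Then every contraction $x\in M_n(\cM)$ lies in the strong closure of $K_n(\cM)$.
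\end{proposition}

\begin{proof}
If $\cM$ is finite dimensional, apply Lemma \ref{identity} with $\cB=\cM$, $b=x$ and $D=c=I_n$. Otherwise $\cM$ is of type II$_1$ or infinite. In both cases there is a net of $n$-partitions along which
\begin{equation}\label{pinch}
\sum_{k=1}^np_kx_{ij}p_k\longrightarrow x_{ij}\quad\text{strongly, for all }i,j.
\end{equation}
In the type II$_1$ case this follows from Lemma \ref{dixmier}, because $a-\sum_kp_kap_k=\sum_k[a,p_k]p_k$ and the $2$-norm gives the strong topology on bounded sets. In the infinite case, write $I=f_1+f_2+\cdots$ as a sum of orthogonal equivalent projections. Given $r$, split $\mathbb N$ into $n$ infinite sets, the first containing $1,\dots,r$, and let $p_k$ be the sum of the $f_l$ over the $k$-th set. As $r\to\infty$, we have $p_1\to I$ and $p_k\to0$ strongly for $k\ge2$, which gives \eqref{pinch}.

It remains to see that $(\sum_kp_kx_{ij}p_k)_{i,j}$ belongs to $K_n(\cM)$ for every $n$-partition. Choose matrix units $e_{ij}\in\cM$ with $e_{kk}=p_k$, and let $\cB$ be their span. Let $b\in M_n(\cB)$ have entries $b_{ij}=e_{ji}$. From $b_{ik}b_{kj}=\delta_{ij}p_k$ we see that $b$ is a self-adjoint unitary and that $bE_{kk}b=p_kI_n$. The diagonal part $D=\sum_kE_{kk}(bxb)E_{kk}$ of $bxb$ is a contraction, and
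$$bDb=\sum_k(bE_{kk}b)\,x\,(bE_{kk}b)=\Bigl(\sum_kp_kx_{ij}p_k\Bigr)_{i,j}.$$
Now apply Lemma \ref{identity}.
\end{proof}

\section{Similarity degree of C$^*$-algebras with Property c$^*$-$\Gamma$}

We first pass from the factor representations of $\cA$ to $\cA$ itself.

\begin{proposition}\label{dense}
If $\cA$ has Property c$^*$-$\Gamma$, then every contraction $x\in M_n(\cA)$ lies in the closure of $K_n(\cA)$ for the weak topology of the Banach space $M_n(\cA)$.
\end{proposition}

\begin{proof}
For a state $\omega$ of $\cA$, put
$$\Delta(\omega)=\inf_{y\in K_n(\cA)}\ \sum_{i,j}\omega\bigl((x_{ij}-y_{ij})^*(x_{ij}-y_{ij})\bigr).$$
If $\omega$ is given by a unit vector $\eta$ in a $*$-representation $\pi$, then Lemma \ref{kaplansky} shows that
\begin{equation}\label{vector}
\Delta(\omega)=\inf_{y\in K_n(\pi(\cA)'')}\ \sum_{i,j}\|(\pi(x_{ij})-y_{ij})\eta\|^2.
\end{equation}
We will prove that $\Delta$ vanishes identically.

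As an infimum of weak-$*$ continuous affine functions, $\Delta$ is concave and upper semicontinuous. It therefore attains a maximum $\mu$ on the state space, and $S=\{\omega:\Delta(\omega)\ge\mu\}$ is nonempty, compact and convex. By the Krein--Milman theorem, $S$ has an extreme point $\omega$. Let $(\pi,\xi)$ be its GNS representation and cyclic vector, and let $\cM=\pi(\cA)''$.

We claim that $\cM$ is a factor. Suppose that $z\ne0,I$ is a central projection. Since $\xi$ is cyclic, $t=\|z\xi\|^2$ lies strictly between $0$ and $1$. The unit vectors $\xi_1=z\xi/\sqrt t$ and $\xi_2=(I-z)\xi/\sqrt{1-t}$ define states $\omega_1,\omega_2$ of $\cA$ with $\omega=t\omega_1+(1-t)\omega_2$. These states are distinct. Indeed, if the two vector functionals agreed on $\pi(\cA)$, they would agree on $\cM$, whereas their values at $z$ are $1$ and $0$.

For $y,y'\in K_n(\cM)$, the matrix $y''=zy+(I-z)y'$ belongs to $K_n(\cM)$ by Lemma \ref{glue}, and
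$$\|(\pi(x_{ij})-y''_{ij})\xi\|^2=t\|(\pi(x_{ij})-y_{ij})\xi_1\|^2+(1-t)\|(\pi(x_{ij})-y'_{ij})\xi_2\|^2.$$
Sum over $i,j$ and take the infimum over $y$ and $y'$. By \eqref{vector},
$$\mu=\Delta(\omega)\le t\Delta(\omega_1)+(1-t)\Delta(\omega_2).$$
Since $\mu$ is the maximum of $\Delta$, both $\omega_1$ and $\omega_2$ lie in $S$. This contradicts the extremality of $\omega$ and proves the claim.

By Property c$^*$-$\Gamma$, Proposition \ref{factor} applies to $\cM$. So \eqref{vector} gives $\mu=\Delta(\omega)=0$, and $\Delta$ vanishes identically.

Finally, let $\rho_1,\dots,\rho_r$ be states of $\cA$ with average $\rho$. Then $|\rho_l(a)|^2\le r\rho(a^*a)$ for all $a\in\cA$. Since $\Delta(\rho)=0$, we can choose $y\in K_n(\cA)$ so that all the numbers $\rho_l(x_{ij}-y_{ij})$ are as small as we like. The states span the dual of $\cA$, so $x$ is in the weak closure of $K_n(\cA)$.
\end{proof}

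\begin{theorem}\label{main}
Let $\cA$ be a unital C$^*$-algebra with Property c$^*$-$\Gamma$. Then $\|\phi\|_{cb}\le\|\phi\|^3$ for every bounded homomorphism $\phi:\cA\to B(H)$. Hence $d(\cA)\le3$, with equality if $\cA$ is not nuclear.
\end{theorem}

\begin{proof}
For each $n$, the set $\{y\in M_n(\cA):\|\phi(y)\|\le\|\phi\|^3\}$ is convex and norm closed, hence weakly closed. It contains $K_n(\cA)$ by Lemma \ref{bound}, so it contains the unit ball by Proposition \ref{dense}. Thus $\|\phi\|_{cb}\le\|\phi\|^3$ and $d(\cA)\le3$. If $\cA$ is not nuclear, Lemma \ref{nuclear} gives $d(\cA)\ge3$.
\end{proof}

We close with the application to von Neumann algebras. The uniform estimate \eqref{uniform} below is contained in the characterization of Property $\Gamma$ in \cite[Section 3]{HQS}. Here it is obtained by exhaustion, without direct integrals.

\begin{corollary}\label{vN}
A type II$_1$ von Neumann algebra $\cM$ with Property $\Gamma$ has Property c$^*$-$\Gamma$, and $d(\cM)=3$.
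\end{corollary}

\begin{proof}
Let $T$ be the center-valued trace of $\cM$. Fix $n$, a finite set $F\subseteq\cM$ and $\epsilon>0$. For an $n$-partition $p$, put
$$h(p)=\sum_{k=1}^n\sum_{a\in F}T\bigl([p_k,a]^*[p_k,a]\bigr).$$
Given a nonzero central projection $q$, choose a normal state $\rho$ of the center with $\rho(q)=1$. As $\rho\circ T$ is normal, Definition \ref{gamma} provides $p$ with $\rho(h(p))<\epsilon$. Then $z=q\,\chi_{[0,\epsilon)}(h(p))$ is a nonzero central projection below $q$, and $zh(p)\le\epsilon z$. By Zorn's lemma, there are orthogonal central projections $z_\gamma$ with sum $I$ and $n$-partitions $p^\gamma$ such that $z_\gamma h(p^\gamma)\le\epsilon z_\gamma$. The projections $p_k=\sum_\gamma z_\gamma p_k^\gamma$ form an $n$-partition with
\begin{equation}\label{uniform}
h(p)\le\epsilon I.
\end{equation}

Now let $\pi$ be a $*$-representation of $\cM$, not necessarily normal, such that $\pi(\cM)''$ is a type II$_1$ factor with trace $\tau$. By Dixmier's approximation theorem, $T(a)$ is a norm limit of convex combinations of unitary conjugates of $a$ (see \cite[Section 8.3]{KR}). Hence $\tau\circ\pi=\tau\circ\pi\circ T$, and \eqref{uniform} shows that the $n$-partition $(\pi(p_k))_k$ satisfies $\|[\pi(p_k),\pi(a)]\|_2^2\le\epsilon$ for $a\in F$. Since $\pi(\cM)$ is $2$-norm dense in $\pi(\cM)''$, this factor has Property $\Gamma$. Thus $\cM$ has Property c$^*$-$\Gamma$.

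A von Neumann algebra that is nuclear as a C$^*$-algebra is of type I \cite{Wa}. So $\cM$ is not nuclear, and Theorem \ref{main} gives $d(\cM)=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} J. W. Bunce, {\em The similarity problem for representations of C$^*$-algebras}, Proc. Amer. Math. Soc. 81 (1981), 409--414.

\bibitem{C1} E. Christensen, {\em On non self-adjoint representations of C$^*$-algebras}, Amer. J. Math. 103 (1981), 817--833.

\bibitem{C2} E. Christensen, {\em Similarities of II$_1$ factors with property $\Gamma$}, J. Operator Theory 15 (1986), 281--288.

\bibitem{C3} E. Christensen, {\em Finite von Neumann algebra factors with property $\Gamma$}, J. Funct. Anal. 186 (2001), 366--380; arXiv:math/0010139.

\bibitem{dB} L. de Branges, {\em The Stone--Weierstrass theorem}, Proc. Amer. Math. Soc. 10 (1959), 822--824.

\bibitem{Di} J. Dixmier, {\em Quelques propri\'et\'es des suites centrales dans les facteurs de type II$_1$}, Invent. Math. 7 (1969), 215--225.

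\bibitem{Ha} U. Haagerup, {\em Solution of the similarity problem for cyclic representations of C$^*$-algebras}, Ann. of Math. 118 (1983), 215--240.

\bibitem{HQS} D. Hadwin, W. Qian and J. Shen, {\em Similarity degree of type II$_1$ von Neumann algebras with Property $\Gamma$}, J. Operator Theory 79 (2018), 269--285; arXiv:1407.6929.

\bibitem{HS} D. Hadwin and J. Shen, {\em A modified similarity degree for C$^*$-algebras}, arXiv:1211.4855.

\bibitem{Ka} R. V. Kadison, {\em On the orthogonalization of operator representations}, Amer. J. Math. 77 (1955), 600--620.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, {\em Fundamentals of the Theory of Operator Algebras}, Vol. II, Academic Press, 1986.

\bibitem{OAI} OpenAI, {\em Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pi1} G. Pisier, {\em The similarity degree of an operator algebra}, St. Petersburg Math. J. 10 (1999), 103--146.

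\bibitem{Pi2} G. Pisier, {\em Remarks on the similarity degree of an operator algebra}, Internat. J. Math. 12 (2001), 403--414; arXiv:math/0009052.

\bibitem{Pi3} G. Pisier, {\em A similarity degree characterization of nuclear C$^*$-algebras}, Publ. Res. Inst. Math. Sci. 42 (2006), 691--704.

\bibitem{QS1} W. Qian and J. Shen, {\em Hochschild cohomology of type II$_1$ von Neumann algebras with Property $\Gamma$}, arXiv:1407.0664.

\bibitem{QS2} W. Qian and J. Shen, {\em Similarity degree of a class of C$^*$-algebras}, arXiv:1407.1348.

\bibitem{Wa} S. Wassermann, {\em On tensor products of certain group C$^*$-algebras}, J. Funct. Anal. 23 (1976), 239--254.

\end{thebibliography}

\end{document}
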